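\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\dima}{dim_A}
\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ha}{\mathcal H}
\newcommand{\F}{\mathcal F}
\newcommand{\NN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}

\title[Characterization of Hardy--Sobolev inequalities]{A characterization of the open sets that admit Hardy--Sobolev inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

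\begin{document}

\keywords{Hardy inequality, Sobolev inequality, Assouad dimension, weak tangent}
\subjclass[2020]{35A23 (26D15, 28A80, 46E35)}

\begin{abstract}
We characterize the open sets of $\R^n$ that admit a weighted $(q,p,\beta)$-Hardy--Sobolev inequality, for all $\beta\in\R$ and all subcritical $q\ge p$. The criterion also applies to the global inequalities. For $\beta\le0$ it says that in every ball the complement has either substantial capacity or a small covering number. For Hardy's inequality with $\beta<p-1$ it is purely metric, and for $\beta\ge p$ it is a John condition. We also settle questions of Lehrb\"ack and V\"ah\"akangas on porosity and self-improvement.
\end{abstract}
\maketitle

\section{Introduction}

Let $G\subsetneq\R^n$ be a non-empty open set, and write $E=\R^n\setminus G$ and $\delta=\dist(\cdot,E)$. The Sobolev inequality holds in every such set, whereas Hardy's inequality depends on the geometry of $E$. Both belong to the family of \emph{$(q,p,\beta)$-Hardy--Sobolev inequalities}
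\begin{equation}\label{e.hs}
\biggl(\int_G|f|^q\,\delta^{s-n}\,dx\biggr)^{1/q}\le C\biggl(\int_G|\nabla f|^p\,\delta^\beta\,dx\biggr)^{1/p},
\qquad t=n-p+\beta,\quad s=\frac qp\,t .
\end{equation}
The case $q=p$ is the \emph{$(p,\beta)$-Hardy inequality}. Throughout the paper
\begin{equation}\label{e.range}
\beta\in\R,\qquad 1\le p\le q<\infty,\qquad \frac1p-\frac1q<\frac1n .
\end{equation}
For $p<n$ the last condition means that $q<p^*=np/(n-p)$.

We fix an open set $\Omega\supset G$ and ask whether \eqref{e.hs} holds for all $f\in C_0^\infty(\Omega)$. If it does for $\Omega=G$, then $G$ \emph{admits} the inequality. The choice $\Omega=\R^n$, with $|E|=0$, gives the \emph{global} inequality.

Lehrb\"ack and V\"ah\"akangas \cite[Theorem~1.1]{LV} proved that the global inequality with $\beta=0$ and $p<n$ holds if and only if $\dima(E)<s$, where $\dima$ is the Assouad dimension. For $\beta\ne0$, and for $\Omega=G$, their sufficient conditions and their necessary conditions do not meet. We extend their characterization to all $\beta$ and all $\Omega$. The Assouad dimension has to be computed from those blow-ups and blow-downs of $G$ whose boundary costs no energy.

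\begin{defn}\label{d.null}
A \emph{copy} of $(G,\Omega)$ is its image under a map $x\mapsto(x-z)/r$, where $z\in\R^n$ and $r>0$. Let $(G_k,\Omega_k)$ be copies, $E_k=G_k^c$ and $\delta_k=\dist(\cdot,E_k)$. A closed set $F\ne\emptyset$ is a \emph{weak tangent} of $E$ along this sequence if $\delta_k\to\delta_F=\dist(\cdot,F)$ locally uniformly.

A non-empty union $U$ of components of $F^c$ is a \emph{$(p,\beta)$-null tangent} if there are $u_k\in C_0^\infty(\Omega_k)$ with $0\le u_k\le1$ and $\int_{G_k}|\nabla u_k|^p\delta_k^\beta\,dx<\infty$ such that
\[
u_k\to\chi_U\ \text{ in }L^1_\loc(F^c)\qquad\text{and}\qquad
\int_{B\cap G_k}|\nabla u_k|^p\,\delta_k^\beta\,dx\to0\ \text{ for every ball }B .
\]
If every null tangent contains arbitrarily large balls, we set
\[
\dim_{p,\beta}(G,\Omega)=\sup\{\dima(\partial U):U\text{ is a $(p,\beta)$-null tangent}\},
\]
with $\sup\emptyset=-\infty$. Otherwise we set $\dim_{p,\beta}(G,\Omega)=+\infty$.
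\end{defn}

\begin{thm}\label{t.main}
Assume \eqref{e.range}. If $p=1$, assume also that $q>1$ and $\beta\ne1-n$. Then the following are equivalent.
\begin{itemize}
\item[(a)] Inequality \eqref{e.hs} holds for all $f\in C_0^\infty(\Omega)$.
\item[(b)] Every $(p,\beta)$-null tangent $U$ contains arbitrarily large balls and satisfies $\Ha^s(\partial U)=0$. (For $s\le0$ this means that there are no null tangents.)
\item[(c)] $\dim_{p,\beta}(G,\Omega)<\frac qp(n-p+\beta)$.
\end{itemize}
\end{thm}

The left-hand side of (c) does not depend on $q$. For porous $E$ we have $\dim_{p,0}(G,\R^n)=\dima(E)$, as in the theorem from \cite{LV}. The two excluded cases with $p=1$ are settled for $\Omega=G$ in Section~\ref{s.main}.

In large ranges of the parameters, the criterion can be stated in classical terms. Let $\Gamma$ be a set function, $h>0$ and $\sigma\ge0$. We say that $E$ satisfies the \emph{dichotomy} $D(\Gamma,h,\sigma)$ if there are $\eps,\eta\in(0,1)$ such that, for every ball $B$ with radius $r$,
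\[
\Gamma(E\cap2\overline B)\ge\eta r^h\quad\text{or}\quad
E\cap B\text{ can be covered by fewer than $\eps^{-\sigma}$ balls of radius }\eps r .
\]
For compact $K$, let $\capa_{p,0}(K)$ be the variational $p$-capacity of $K$ in $\R^n$. For $\beta<0<t$, let
\begin{equation}\label{e.cap}
\capa_{p,\beta}(K)=\inf\Bigl\{\sum_Qg_Q^p\,\ell(Q)^t:\ \sum_Qg_Q\chi_Q\ge1\text{ on }K\Bigr\}.
\end{equation}
The infimum is over all translated and dilated dyadic grids of closed cubes $Q$, and over all finitely supported families $g_Q\ge0$. For $p>1$ this is the dyadic form of the Riesz capacity of order $1-\beta/p$, by Wolff's inequality \cite{HW}; we do not use this fact.

\begin{thm}\label{t.dich}
Assume \eqref{e.range}.
\begin{itemize}
\item[(A)] Let $p-n<\beta\le0$ and $q>1$. Then $G$ admits the $(q,p,\beta)$-Hardy--Sobolev inequality if and only if $E$ satisfies $D(\capa_{p,\beta},t,s)$.
\item[(B)] Let $p-n\le\beta<p-1$. Then $G$ admits the $(p,\beta)$-Hardy inequality if and only if $E$ satisfies $D(\Ha^{t'}_\infty,t',t)$ for some $t'>t$.
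\end{itemize}
\end{thm}

Here $\Ha^{t'}_\infty$ is the Hausdorff content. Part (B) includes the classical $p$-Hardy inequality for $1<p\le n$. It also shows that, for $\beta<p-1$, the validity of Hardy's inequality depends only on $p-\beta$. For $\beta<p-n$ that inequality holds in every $G$ \cite{Av}.

Section~\ref{s.dim} contains the compactness properties of null tangents, and Section~\ref{s.main} contains further results. We show there that for $\beta\ge p$ the criterion is a John condition, and that the porosity assumption in \cite[Theorem~6.2]{LV} can be removed. We also show that for $q>p$ the inequalities self-improve in some directions but not in all, so that the lower dimension bound in \cite[Theorem~4.6]{LV} cannot be made strict. These last questions were left open in \cite{LV}. The remaining proofs are in Sections~\ref{s.suff}--\ref{s.dich}.

We do not treat the critical exponent $q=p^*$. For $0<\beta<p$, outside Theorem~\ref{t.dich}(B), we have not eliminated the weighted energy from the criterion.

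We close with an account of earlier work. Thickness of $E$ is sufficient for Hardy's inequality by Ancona \cite{An}, Lewis \cite{Le} and Wannebo \cite{Wa}. Thin complements and some mixed cases were treated by Lehrb\"ack \cite{L17}. Koskela and Zhong \cite{KZ} found the necessary dichotomy between large Hausdorff dimension and small Assouad dimension, which was extended in \cite{L08,LV}. Theorem~\ref{t.dich} gives a uniform version of that dichotomy which is also sufficient. The known characterizations by isocapacitary inequalities \cite{Ma} and by quasiadditivity of capacity \cite{ILV} involve all compact subsets of $G$. The recent papers \cite{CXYYZ,Hara} prove Hardy inequalities on arbitrary open sets with $\delta$ replaced by capacitary quantities.

For global inequalities, the sufficient conditions of \cite{LV} were improved by Dyda, Ihnatsyeva, Lehrb\"ack, Tuominen and V\"ah\"akangas \cite{DILTV}. Pasquariello and Uriarte-Tuero \cite{PU} treat $q=p^*$ for median porous sets. Maldonado and Soria \cite{MS} study bounded non-porous sets. They also give necessary conditions, which may overlap with the compact case of Corollary~\ref{c.global}(A).

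\subsection*{Notation}
We assume $n\ge2$. Balls are open, and $u_Q$ is the mean of $u$ over $Q$. We use the following measures, both of which vanish on $E$:
\[
d\mu=\chi_G\,\delta^{s-n}\,dx,\qquad d\nu_u=\chi_G\,|\nabla u|^p\delta^\beta\,dx .
\]
Let $\F=\{u\in C_0^\infty(\Omega):\nu_u(G)<\infty\}$. Objects that belong to a copy $(G_k,\Omega_k)$ carry the index $k$, and $\nu_k$ is the energy measure of $u_k$ in that copy. The best constant in \eqref{e.hs} is the same in all copies. By mollification, Lipschitz functions with compact support in $G$ may be used as test functions. Finally, put
\begin{equation}\label{e.a}
a=1-n\Bigl(\frac1p-\frac1q\Bigr)>0,\qquad\text{so that}\qquad\frac\beta p=a+\frac{s-n}q .
\end{equation}

\section{Null tangents and dimension}\label{s.dim}

The Assouad dimension $\dima(A)$ is the infimum of those $\lambda\ge0$ for which there is $C$ such that $A\cap B(x,R)$ can be covered by $C(R/r)^\lambda$ balls of radius $r$, for all $x\in\R^n$ and $0<r<R$. We have $\dimh(A)\le\dima(A)$, and $\dima(A)<n$ if and only if $A$ is porous \cite{Lu}. If sets $A_k$ satisfy the covering estimate with the same $C$ and $\lambda$, and $\dist(x,A_k)\to0$ for all $x\in A$, then $\dima(A)\le\lambda$; see \cite{MT} for this and for weak tangents.

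Let $\NN=\NN_{p,\beta}$ be the class of null tangents. It is invariant under translations and dilations. For $U\in\NN$ we write $d_U=\dist(\cdot,U^c)=\chi_U\delta_F$. If $\delta_k(0)$ is bounded along a sequence of copies, then a subsequence has a weak tangent, by the Arzel\`a--Ascoli theorem.

\begin{lem}\label{l.closed}
If $U_m\in\NN$ and $d_{U_m}\to d\not\equiv0$ locally uniformly, then $d=d_U$ for some $U\in\NN$.
\end{lem}

\begin{proof}
Let $F_m$ be the weak tangent that belongs to $U_m$. At a point where $d>0$ we have $\delta_{F_m}=d_{U_m}$ for large $m$, so we may assume that $\delta_{F_m}\to\delta_F$. At each point $d$ equals $0$ or $\delta_F$. By continuity, $U=\{d>0\}$ is a union of components of $F^c$, we have $d=d_U$, and $\chi_{U_m}\to\chi_U$ locally uniformly in $F^c$.

From the defining sequence of $U_m$, choose a copy and a function $u_m$ such that, in $B(0,m)$, we have $|\delta_m-\delta_{F_m}|<1/m$, the energy of $u_m$ is less than $1/m$, and the integral of $|u_m-\chi_{U_m}|$ over $\{\delta_{F_m}\ge1/m\}$ is less than $1/m$. This sequence shows that $U\in\NN$.
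\end{proof}

Let $\sigma>0$ and $0<\rho<1/10$. We call a set $A$ \emph{$(\sigma,\rho)$-reducible} in a ball $B$ of radius $r$ if $A\cap B$ can be covered by balls with radii $r_i\in[\rho r,r/10]$ such that $\sum_ir_i^\sigma\le r^\sigma/2$.

\begin{lem}\label{l.cover}
\textup{(A)} Let $0<r<R$, and define $\lambda<\sigma$ by $\rho^{\lambda-\sigma}=2$. Suppose that $A$ is $(\sigma,\rho)$-reducible in $B=B(x,R)$, and in every ball that meets $B$ and has radius in $[r,R/10]$. Then $A\cap B$ can be covered by at most $(R/(\rho r))^\lambda$ balls of radius $r$.

\textup{(B)} Let $K$ be compact with $\Ha^\sigma(K)=0$. Suppose that $K$ contains all cluster points of all sequences $x_k\in A_k\cap B(0,1)$. Then there is $\rho$ such that $A_k$ is $(\sigma,\rho)$-reducible in $B(0,1)$ for all large $k$.
\end{lem}

\begin{proof}
(A) We may assume that $A\cap B\ne\emptyset$; then $\rho^\sigma\le1/2$ and $\lambda\ge0$. A reducing cover of a ball of radius $r'$ satisfies $\sum r_i^\lambda\le(\rho r')^{\lambda-\sigma}\sum r_i^\sigma\le(r')^\lambda$. Starting from $B$, repeatedly replace each ball of radius greater than $r$ by its reducing cover, and discard the balls that miss $B$. The final cover has radii in $[\rho r,r]$ and $\sum r_i^\lambda\le R^\lambda$.

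(B) Cover $K$ by finitely many balls with $r_i\le1/10$ and $\sum r_i^\sigma\le1/2$. They cover $A_k\cap B(0,1)$ for large $k$.
\end{proof}

The next lemma makes condition (b) uniform. Its second part is a variant of Furstenberg's theorem on microsets \cite{Fu}.

\begin{lem}\label{l.unif}
Assume that every $U\in\NN$ contains arbitrarily large balls.
\begin{itemize}
\item[(A)] There is $M\ge1$ such that, whenever $U\in\NN$, $x\in\overline U$, $r>0$ and $d_U(x)\le r$, some $y\in B(x,Mr)$ satisfies $d_U(y)=r$.
\item[(B)] If $\sigma>0$ and $\Ha^\sigma(\partial U)=0$ for all $U\in\NN$, then there are $\lambda<\sigma$ and $C$ such that $\partial U\cap B(x,R)$ can be covered by $C(R/r)^\lambda$ balls of radius $r$, for all $U\in\NN$, $x\in\R^n$ and $0<r<R$. In particular, $\dim_{p,\beta}(G,\Omega)<\sigma$.
\end{itemize}
\end{lem}

\begin{proof}
(A) There is $M_0$ such that for all $U\in\NN$ and $x\in U$ some $x'$ satisfies $|x'-x|\le M_0d_U(x)$ and $d_U(x')\ge2d_U(x)$. Otherwise there would be $U_m\in\NN$ with $d_{U_m}(0)=1$ and $d_{U_m}\le2$ in $B(0,m)$, and Lemma~\ref{l.closed} would give $U\in\NN$ with $d_U\le2$ everywhere.

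If $0<d_U(x)<r$, iterate $x\mapsto x'$ until $d_U\ge r$ for the first time. The steps have total length less than $2M_0r$, so continuity gives $y\in B(x,2M_0r)$ with $d_U(y)=r$. If $x\in\partial U$, start from a point of $U\cap B(x,r)$. Thus $M=2M_0+1$ works.

(B) By Lemma~\ref{l.cover}(A) and invariance, it suffices to find $\rho$ such that every $\partial U$ is $(\sigma,\rho)$-reducible in $B(0,1)$. Suppose that $\partial U_m$ fails this for $\rho=1/m$. Then $\partial U_m$ meets $B(0,1)$. By (A) and Lemma~\ref{l.closed}, we may assume that $d_{U_m}\to d_U$ with $U\in\NN$. If $x$ is a cluster point of a sequence $x_m\in\partial U_m$, then $d_U(x)=0$, and $x\in\overline U$ by (A). Hence $x\in\partial U$. Now Lemma~\ref{l.cover}(B), with $K=\partial U\cap\overline B(0,1)$, gives a contradiction.
\end{proof}

\begin{lem}\label{l.neg}
Let $\beta\le0$, and suppose that $\Omega=G$ or $|E|=0$. Then, in Definition~\ref{d.null}, we have $u_k\to1$ and $\nabla u_k\to0$ in $L^p_\loc(\R^n)$, and $U=F^c$.
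\end{lem}

\begin{proof}
The functions $\delta_k$ are uniformly bounded on each ball, and $\nabla u_k=0$ almost everywhere in $E_k$. Hence $\nabla u_k\to0$ in $L^p_\loc(\R^n)$. The rest follows from the Poincar\'e inequality, since $U\ne\emptyset$.
\end{proof}

\section{Main results}\label{s.main}

We first state a form of Theorem~\ref{t.main} for Hardy's inequality that includes $p=1$. It is proved in Sections~\ref{s.suff} and~\ref{s.nec}.

\begin{thm}\label{t.hardy}
Let $1\le p<\infty$ and $\beta\in\R$. Then $G$ admits the $(p,\beta)$-Hardy inequality if and only if $\dim_{p,\beta+\kappa}(G,G)<n-p+\beta$ for some $\kappa>0$.
\end{thm}

We will use two standard implications. Applying the Hardy inequality to $|f|^{P/p}$ and using H\"older's inequality, we obtain (see \cite{L08b})
\begin{equation}\label{e.power}
(p,\beta)\text{-Hardy}\ \Longrightarrow\ (P,\beta+P-p)\text{-Hardy}\qquad\text{for }P>p .
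\end{equation}
Summing the Sobolev inequality over the Whitney cubes of $G$ and using \eqref{e.a}, we obtain
\begin{equation}\label{e.whitney}
\|u\|_{L^q(\mu)}^p\le C\nu_u(G)+C\int_G|u|^p\delta^{\beta-p}\,dx .
\end{equation}
So the Hardy inequality implies \eqref{e.hs}, as in \cite[Theorem~2.1]{LV}.

\begin{rem}
Let $\Omega=G$, $p=1<q$ and $\beta=1-n$. In this last remaining case, \eqref{e.hs} is equivalent to the $(1,1-n)$-Hardy inequality. One direction is \eqref{e.whitney}. Conversely, take $1<P<\tilde q<\infty$ with $1/P-1/\tilde q=1-1/q$. Applying \eqref{e.hs} to $|f|^{\tilde q/q}$ and using H\"older's inequality gives the $(\tilde q,P,P-n)$-inequality. Since $t=0$, Theorem~\ref{t.main} gives the $(P,P-n)$-Hardy inequality, and Theorem~\ref{t.dich}(B) gives the $(1,1-n)$-Hardy inequality.
\end{rem}

For large $\beta$ the criterion is geometric. The following theorem is proved in Section~\ref{s.john}.

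\begin{thm}\label{t.john}
Assume \eqref{e.range} and $\beta\ge p$. Then \eqref{e.hs} holds for all $f\in C_0^\infty(\Omega)$ if and only if there is $c>0$ such that every $x\in G$ is the initial point of a curve $\gamma\colon[0,\infty)\to G$, parametrized by arc length, with $\delta(\gamma(\tau))\ge c\tau$ for all $\tau$.
\end{thm}

Inequalities with distance weights on John domains are well known; see for instance \cite{LO}. The converse results for Poincar\'e inequalities in \cite{BK,JKK} assume a separation property, which is not needed here.

We turn to global inequalities. The necessity in part (A) below was proved in \cite[Theorem~6.2 and Remark~6.5]{LV} for porous sets.

\begin{cor}\label{c.global}
Assume \eqref{e.range}.
\begin{itemize}
\item[(A)] Let $\beta<0$, and suppose that $E$ is compact or that $\delta^\beta\in L^1_\loc(\R^n)$. Then \eqref{e.hs}, with both integrals over $\R^n$, holds for all $f\in C_0^\infty(\R^n)$ if and only if $\dima(E)<s$.
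\item[(B)] Let $\beta\ge0$, $q>1$ and $\Omega=\R^n$. Then \eqref{e.hs} holds for all $f\in C_0^\infty(\R^n)$ if and only if $\dima(\partial G)<s$ and every null tangent contains arbitrarily large balls.
\end{itemize}
\end{cor}

\begin{proof}
(A) Sufficiency is contained in \cite[Theorem~5.1]{LV}. For necessity, note that $s-n<\beta$ by \eqref{e.a}. If $E$ is compact, a test function equal to $1$ near $E$ shows that $\delta^{s-n}$, and hence $\delta^\beta$, is locally integrable. So in both cases $|E|=0$ and $\F=C_0^\infty(\R^n)$.

Let $B$ be a ball of radius $r$ centered in $E$. Lemma~\ref{l.local} below, with $m$ large and $u=1$ on $2B$, gives $\int_B\delta^{s-n}\,dx\le Cr^s$. This forces $s>0$. For $0<s<n$, this Aikawa condition implies $\dima(E)<s$ by \cite[Lemma~3.1(C)]{LV}.

(B) Cut-off functions equal to $1$ on $B(0,k)$ show that $G\in\NN$. Let $U\in\NN$ and $x\in\partial U$. For $y\in U$ and large $k$, a point of $E_k$ nearest to $y$ lies in $\partial G_k$, at distance at most $2|x-y|+o(1)$ from $x$. Hence $\dist(x,\partial G_k)\to0$, and so $\dima(\partial U)\le\dima(\partial G)$. Now apply Theorem~\ref{t.main}.
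\end{proof}

Hardy's inequality is stable under all small changes of $p$ and $\beta$ \cite{KZ,L08b}. Whether this is true for $q>p$ was left open in \cite[Section~4]{LV}. It turns out to be true only on one side.

\begin{cor}\label{c.self}
Let $p>1$, assume \eqref{e.range}, and suppose that \eqref{e.hs} holds for all $f\in C_0^\infty(\Omega)$. Then the same is true for every $(q',p',\beta')$ sufficiently close to $(q,p,\beta)$ such that $q'\ge p'\ge p$ and $\beta'/p'\le\beta/p$. In particular, if $q>p$, then $q$ can be decreased.
\end{cor}

\begin{proof}
The functions $\delta_k$ are locally uniformly bounded, so H\"older's inequality gives $\NN_{p',\beta'}\subset\NN_{p,\beta}$. Hence $\dim_{p',\beta'}\le\dim_{p,\beta}$, and the inequality in Theorem~\ref{t.main}(c) is strict.
\end{proof}

\begin{example}\label{ex.self}
Let $1<p<n$. We construct an open set $G$ with the following properties.
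\begin{itemize}
\item[(i)] $G$ admits the $(q,p,0)$-Hardy--Sobolev inequality for all $p<q<p^*$.
\item[(ii)] $G$ admits no $(q',p',\beta')$-inequality in the range \eqref{e.range} with $p'-\beta'<p$.
\item[(iii)] $\dimh(E)\le n-p$ and $\dima(E)=n$.
\end{itemize}
So $\beta$ cannot be increased and $p$ cannot be decreased. Moreover, in the alternative ``$\dima(E)<s$ or $\dimh(E)\ge n-p$'' of \cite[Theorem~4.6]{LV}, the second inequality cannot be made strict.

Let $\mathcal Q_0=\{Q_0\}$, where $Q_0=[0,1]^n$. Obtain $\mathcal Q_j$ from $\mathcal Q_{j-1}$ by keeping either all dyadic children of every cube or one child of every cube. Since $1<2^{n-p}<2^n$, we can arrange that $N_j=\#\mathcal Q_j$ is comparable to $2^{j(n-p)}(1+j)^{2p}$. Let $K=\bigcap_j\bigcup_{Q\in\mathcal Q_j}Q$ and $E=K+\Z^n$. As $N_{j+l}/N_j\le C2^{l(n-p)}(1+l)^{2p}$, we have $\dima(K)\le n-p$. This gives (iii).

For $u\in C_0^\infty(G)$, put $b_j=N_j^{-1}\sum_{Q\in\mathcal Q_j}u_Q$. Then $b_0=u_{Q_0}$, and $b_j=0$ for large $j$. The inequalities of Poincar\'e and H\"older give
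\[
|b_j-b_{j-1}|\le CN_j^{-1/p}2^{j(n-p)/p}\|\nabla u\|_{L^p(Q_0)}\le Cj^{-2}\|\nabla u\|_{L^p(Q_0)} .
\]
Hence $\|u\|_{L^p(Q)}\le C\|\nabla u\|_{L^p(Q)}$ for every cube $Q=Q_0+z$ with $z\in\Z^n$. By Lemma~\ref{l.neg}, a $(p,0)$-null tangent can therefore arise only from copies $(G-z_k)/r_k$ with $r_k\to0$. Along such copies $\dima(F)\le\dima(K)$. Thus $\dim_{p,0}(G,G)\le n-p$, and (i) follows from Theorem~\ref{t.main}.

Let $t'=n-p'+\beta'>n-p$. In a fixed ball, the $(p',\beta')$-energy of $\min\{1,(2^j\delta-1)_+\}$ is at most $CN_j2^{-jt'}$, which tends to $0$. After cutting off and mollifying, we see that $G$ itself is a $(p',\beta')$-null tangent. It does not contain arbitrarily large balls, so (ii) follows from Proposition~\ref{p.nec} below.
\end{example}

\begin{rem}
If $\Ha^t(E)=0$, then $\capa_{p,\beta}$ vanishes on the compact subsets of $E$. So in the situation of Theorem~\ref{t.dich}(A), an open set that admits the inequality satisfies $\Ha^t(E)>0$ or $\dima(E)<s$; apply Lemma~\ref{l.dich}(A) to a constant sequence. For $\beta<0$ and $q>p$, this removes both compactness and porosity from \cite[Theorem~4.6]{LV}, and replaces the Minkowski dimension there by the Hausdorff dimension.
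\end{rem}

\section{Sufficient conditions}\label{s.suff}

We reduce sufficiency to an estimate between the layers $L(r)=\{x:r\le\delta(x)<2r\}$. The estimate is proved at the end of the section.

\begin{lem}\label{l.layer}
Assume \eqref{e.range}, and let $\sigma\in\R$ satisfy $\dim_{p,\beta}(G,\Omega)<\sigma$. There are an integer $l\ge1$ and a constant $C$ such that, for all $u\in\F$ and $r>0$, the quantity $J(r)=r^{\sigma-n}\int_{L(r)}|u|^q\,dx$ satisfies
\[
J(2^{-l}r)\le\tfrac12J(r)+Cr^{\sigma-s}\,\nu_u(\{\delta<Cr\})^{q/p}.
\]
\end{lem}

\begin{proof}[Proof of \textup{(c)}$\Rightarrow$\textup{(a)} in Theorem~\ref{t.main}]
It suffices to consider $u\in\F$. Apply Lemma~\ref{l.layer} with $\sigma=s$. Since $J(r)=0$ for large $r$, iteration gives
\begin{equation}\label{e.layer}
\int_{L(r)}|u|^q\,dx\le Cr^{n-s}\nu_u(G)^{q/p}\qquad\text{for all }u\in\F\text{ and }r>0 .
\end{equation}

\emph{Case 1: $q>p$ and $t\ne0$.} Choose $q_1<q<q_2$ so close to $q$ that \eqref{e.range} and (c) hold for both. Then \eqref{e.layer} holds for both exponents. Writing $V=\nu_u(G)$, which we may assume to be positive, we get
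\[
\mu\bigl(\{|u|\ge1\}\cap L(r)\bigr)\le CV^{q/p}\min_{i=1,2}\,(r^{-t}V)^{(q_i-q)/p}.
\]
Since $t\ne0$, summation over $r=2^j$ gives $\mu(\{|u|\ge1\})\le C\nu_u(G)^{q/p}$.

We finish with Maz'ya's truncation argument \cite{Ma}. Let $\Phi$ be smooth, with $\Phi(y)=0$ for $|y|\le1/2$ and $\Phi(y)=1$ for $|y|\ge1$. Applying the last estimate to $\Phi(2^{-j}u)\in\F$, we obtain
\[
\int|u|^q\,d\mu\le C\sum_j2^{jq}\mu(\{|u|\ge2^j\})\le C\sum_j\nu_u(\{2^{j-1}<|u|<2^j\})^{q/p}\le C\nu_u(G)^{q/p}.
\]

\emph{Case 2: $q=p>1$.} We use a version of Wannebo's absorption argument \cite{Wa}. Let $\tilde\delta\in C^\infty(G)$ be comparable to $\delta$, with bounded gradient \cite[VI.2]{St}. Take $\zeta\in C_0^\infty((-1,2))$ with $0\le\zeta\le1$ and $\zeta=1$ on $[0,1]$. For $N\ge1$ and $i\in\Z$, put
\[
\zeta_i=\zeta(N^{-1}\log_2\tilde\delta-i),\qquad S_i=\{x\in G:iN\le\log_2\tilde\delta<(i+1)N\},\qquad b_i=\int_{S_i}|u|^p\,d\mu .
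\]
The set $S_i$ meets at most $CN$ of the layers $L(2^j)$, and $|\nabla\zeta_i|\le C/(N\delta)$. Applying \eqref{e.layer} to $u$ gives $\sup_ib_i\le CN\nu_u(G)$. Applying it to $u\zeta_i\in C_0^\infty(G)$ gives
\[
b_i\le CN\sum_{|j-i|\le1}\bigl(\nu_u(S_j)+N^{-p}b_j\bigr),
\]
with $C$ independent of $N$. Fix $N$ with $CN^{1-p}\le1/6$. Summing over $|i|\le I$ and absorbing, we get $\sum_{|i|\le I}b_i\le C\nu_u(G)+C\sup_ib_i\le C\nu_u(G)$. Let $I\to\infty$.

\emph{Case 3: $q>p>1$ and $t=0$.} Here (c) does not depend on $q$, so the claim follows from Case 2 and \eqref{e.whitney}.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{t.hardy}]
Apply Lemma~\ref{l.layer} with $q=p$, $\sigma=t$, and $\beta+\kappa$ in place of $\beta$. For $u\in C_0^\infty(G)$ this gives
\[
J(2^{j-l})\le\tfrac12J(2^j)+C2^{-j\kappa}\int_{\{\delta<C2^j\}}|\nabla u|^p\delta^{\beta+\kappa}\,dx .
\]
Only finitely many $J(2^j)$ are non-zero. Summation over $j$ gives $\sum_jJ(2^j)\le C\int_G|\nabla u|^p\delta^\beta\,dx$, which is the Hardy inequality.
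\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.layer}]
If $\NN\ne\emptyset$, then $\sigma>0$, and we take $M$ and $\lambda<\sigma$ from Lemma~\ref{l.unif}. For all $U\in\NN$ and $0<\eps\le1/2$ we then have
\begin{equation}\label{e.nbhd}
\bigl|\{x\in U\cap\overline B(0,1):d_U(x)\le3\eps\}\bigr|\le C\eps^{n-\lambda}.
\end{equation}
If $\NN=\emptyset$, take $M=1$ and any $\lambda<\sigma$.

We claim that there is $C_1$ with the following property. For each $0<\eps\le1/2$ there is $\Lambda\ge1$ such that
\begin{equation}\label{e.claim}
\int_{B\cap L(\eps r)}|u|^q\,dx\le C_1\eps^{n-\lambda}\int_{3MB\cap L(r)}|u|^q\,dx+\Lambda r^{n-s}\nu_u(\Lambda B)^{q/p}
\end{equation}
for all $u\in\F$ and all balls $B$, where $r$ is the radius of $B$.

Suppose that, for given $C_1$ and $\eps$, this fails for $\Lambda=k=1,2,\dots$. After rescaling to $B=B(0,1)$, we have copies and functions $u_k\in\F_k$ such that
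\begin{equation}\label{e.contra}
\int_{B\cap L_k(\eps)}|u_k|^q\,dx=1,\qquad\int_{3MB\cap L_k(1)}|u_k|^q\,dx\le\frac{\eps^{\lambda-n}}{C_1},\qquad\nu_k(kB)\le k^{-p/q}.
\end{equation}
Since $\delta_k(0)\le2$, we may assume that $\delta_k\to\delta_F$. Then $\nabla u_k\to0$ in $L^p_\loc(F^c)$. By the Sobolev--Poincar\'e inequality, on each component $V$ of $F^c$ there are constants $c_{k,V}$ with $u_k-c_{k,V}\to0$ in $L^q_\loc(V)$. Passing to a diagonal subsequence, we may assume that $|c_{k,V}|$ converges in $[0,\infty]$ for every $V$. These limits define a locally constant function $v\colon F^c\to[0,\infty]$.

The compact set $A=\{x\in\overline B:\eps/2\le\delta_F(x)\le3\eps\}$ contains $B\cap L_k(\eps)$ for large $k$. So $v$ takes finitely many values on $A$, and their maximum $v^*$ is positive.

Let $0<\alpha<v^*$ be any number that is not a value of $v$. Put $h_k=k^{-1/(2q)}$. Choose smooth functions $\Phi_k\colon\R\to[0,1]$ with $\Phi_k(y)=0$ for $|y|\le\alpha$, $\Phi_k(y)=1$ for $|y|\ge\alpha+h_k$, and $|\Phi_k'|\le2/h_k$. The functions $\Phi_k(u_k)$ show that $U_\alpha=\{v>\alpha\}$ is a null tangent. If $\NN=\emptyset$, this is already a contradiction.

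Otherwise, since $U_\alpha$ meets $A$, Lemma~\ref{l.unif}(A) gives $y$ with $d_{U_\alpha}(y)=3/2$ and $B(y,1/4)\subset3MB$. This ball lies in $U_\alpha$, and it lies in $L_k(1)$ for large $k$. By \eqref{e.contra}, $\alpha^q\le C\eps^{\lambda-n}/C_1$. Letting $\alpha\to v^*$ gives the same bound for $(v^*)^q$. Now choose $\alpha$ below all positive values of $v$ on $A$. By \eqref{e.nbhd},
\[
1\le\lim_{k\to\infty}\int_A|u_k|^q\,dx=\int_Av^q\,dx\le(v^*)^q\,|A\cap U_\alpha|\le C/C_1 ,
\]
where $C$ depends on neither $\eps$ nor $C_1$. This is impossible for large $C_1$, and \eqref{e.claim} follows.

Sum \eqref{e.claim} over those balls $B(z,r)$, $z\in(r/\sqrt n)\Z^n$, that meet $L(\eps r)$. The overlap of the balls $3MB$ is bounded independently of $\eps$. The balls $\Lambda B$ have bounded overlap and lie in $\{\delta<(\Lambda+2)r\}$. Since $q\ge p$, we obtain
\[
J(\eps r)\le C_2\eps^{\sigma-\lambda}J(r)+C_\eps r^{\sigma-s}\nu_u(\{\delta<(\Lambda+2)r\})^{q/p},
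\]
with $C_2$ independent of $\eps$. Choose $\eps=2^{-l}$ with $C_2\eps^{\sigma-\lambda}\le1/2$.
\end{proof}

\section{Necessary conditions}\label{s.nec}

The following localization requires no porosity. It is here that $q<p^*$ is essential.

\begin{lem}\label{l.local}
Assume \eqref{e.range}, and suppose that \eqref{e.hs} holds for all $f\in C_0^\infty(\Omega)$ with a constant $C_0$. For every integer $m\ge2$ there is $C=C(C_0,m,n,p,q)$ such that
\[
\|u\|_{L^q(B,\mu)}\le C\nu_u(2B)^{1/p}+C\bigl\|(\delta/r)^{am}u\bigr\|_{L^q(2B,\mu)}
\]
for all $u\in\F$ and all balls $B$, where $r$ is the radius of $B$.
\end{lem}

\begin{proof}
Take $\psi\in C_0^\infty(2B)$ with $0\le\psi\le1$, $\psi=1$ on $B$ and $|\nabla\psi|\le C/r$. Apply \eqref{e.hs} to $\psi^mu$. By \eqref{e.a} and H\"older's inequality on $2B$,
\begin{align*}
\|\psi^mu\|_{L^q(\mu)}&\le C_0\nu_u(2B)^{1/p}+Cr^{-1}\|\psi^{m-1}u\,\delta^{\beta/p}\|_{L^p(2B\cap G)}\\
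&\le C_0\nu_u(2B)^{1/p}+C\|\psi^{m-1}(\delta/r)^au\|_{L^q(2B,\mu)} .
\end{align*}
For $y\ge0$ and $\theta>0$ we have $\psi^{m-1}y\le\theta\psi^m+\theta^{1-m}y^m$. Use this with $y=(\delta/r)^a$ and $\theta$ small. The resulting term $C\theta\|\psi^mu\|_{L^q(\mu)}$ is finite by \eqref{e.hs}, so it can be absorbed.
\end{proof}

\begin{prop}\label{p.nec}
For all parameters satisfying \eqref{e.range}, the implications \textup{(a)}$\Rightarrow$\textup{(b)}$\Rightarrow$\textup{(c)} of Theorem~\ref{t.main} hold.
\end{prop}

\begin{proof}
Assume (a), and fix $m$ with $N=amq>\max\{n,n-s\}$. Let $U\in\NN$. Passing to a subsequence, we may assume that $u_k\to\chi_U$ almost everywhere in $F^c$. Apply Lemma~\ref{l.local} to $u_k$. We use Fatou's lemma on the left and dominated convergence on the right, noting that $\delta_k^{N+s-n}\to0$ on $F$. This gives
\begin{equation}\label{e.limit}
\int_{U\cap B}d_U^{s-n}\,dx\le Cr^{-N}\int_{U\cap2B}d_U^{N+s-n}\,dx<\infty
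\end{equation}
for every ball $B$ of radius $r$. If $d_U$ were bounded, the right-hand side would tend to $0$ for $B=B(0,r)$ as $r\to\infty$, which is impossible. So every null tangent contains arbitrarily large balls.

Fix a ball $B$. For small $\eps$, let $x_1,\dots,x_P$ be a maximal $\eps$-separated subset of $\partial U\cap B$. By Lemma~\ref{l.unif}(A), each $B(x_i,\eps/2)$ contains a ball of radius $c\eps$ on which $c\eps\le d_U<\eps$. Therefore
\[
P\eps^s\le C\int_{2B\cap\{0<d_U<\eps\}}d_U^{s-n}\,dx\to0\qquad\text{as }\eps\to0 .
\]
Since $\partial U\ne\emptyset$, this forces $s>0$ and $\Ha^s(\partial U)=0$. Thus (b) holds, and (c) follows from Lemma~\ref{l.unif}(B).
\end{proof}

This completes the proof of Theorem~\ref{t.main}. For Hardy's inequality we also use multiplication by a small power of the distance, as in \cite{Wa,L08b}. Suppose that $G$ admits the $(p,\beta)$-Hardy inequality with a constant $C_0$. Let $0<\kappa\le p/(2C_0)$, $\tau>0$ and $\omega=\min\{1,\delta/\tau\}^\kappa$. Then $|\nabla\omega^{1/p}|\le(\kappa/p)\,\omega^{1/p}/\delta$. Applying the inequality to $f\omega^{1/p}$ and absorbing, we get
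\begin{equation}\label{e.omega}
\int_G|f|^p\delta^{t-n}\omega\,dx\le(2C_0)^p\int_G|\nabla f|^p\delta^\beta\omega\,dx\qquad\text{for all }f\in C_0^\infty(G).
\end{equation}

\begin{proof}[Proof of necessity in Theorem~\ref{t.hardy}]
By \eqref{e.omega}, the proof of Lemma~\ref{l.local} for $q=p$ works when both measures are multiplied by $\omega$, with constants independent of $\tau$. Let $U\in\NN_{p,\beta+\kappa}$. Since $\omega\le\tau^{-\kappa}\delta^\kappa$, the gradient term tends to $0$ along the defining sequence of $U$. Letting first $k\to\infty$ and then $\tau\to0$, we obtain \eqref{e.limit} with $s=t$. The rest of the proof of Proposition~\ref{p.nec}, applied to the class $\NN_{p,\beta+\kappa}$, gives $\dim_{p,\beta+\kappa}(G,G)<t$.
\end{proof}

\section{The case of large exponents}\label{s.john}

\begin{proof}[Proof of Theorem~\ref{t.john}]
Let $F\ne\emptyset$ be closed, and put $h_\tau=\min\{1,(\delta_F/\tau-1)_+\}$. Since $\beta\ge p$, for every ball $B$ we have
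\[
\int_B|\nabla h_\tau|^p\delta_F^\beta\,dx\le C\,|B\cap\{0<\delta_F\le2\tau\}|\to0\qquad\text{as }\tau\to0 .
\]
Taking $F=E$ and testing with $fh_\tau$, we see that the validity of \eqref{e.hs} does not depend on $\Omega$. So let $\Omega=G$.

Now let $F$ be any weak tangent, and let $U$ be any non-empty union of components of $F^c$. Cut off the Lipschitz function $\chi_Uh_\tau$ outside a large ball and mollify it. For large $k$ the result lies in $C_0^\infty(G_k)$, and $\delta_k\le2\delta_F$ on its support. A diagonal argument gives $U\in\NN$. Thus $\NN_{p,\beta}$ is the same for all $\beta\ge p$.

Consider the following condition.
\begin{itemize}
\item[$(*)$] For every weak tangent $F$, each component of $F^c$ contains arbitrarily large balls.
\end{itemize}
It is necessary for \eqref{e.hs} by Proposition~\ref{p.nec}. If it holds, then each $\partial U$ is porous by Lemma~\ref{l.unif}(A), so $\Ha^n(\partial U)=0$. Lemma~\ref{l.unif}(B) then gives $\dim_{p,\beta+1}(G,G)<n\le t$. Hence $(*)$ is also sufficient, by Theorem~\ref{t.hardy} and \eqref{e.whitney}.

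Suppose that the curves in the theorem exist, and let $x\in F^c$. Such curves from $x$ in the copies $G_k$ subconverge to a path $\gamma$ with $\gamma(0)=x$ and $\delta_F(\gamma(\tau))\ge c\tau$. This path stays in the component of $x$, so $(*)$ holds.

Conversely, assume $(*)$. We claim that, for some $M$, every $x\in G$ can be joined to a point $x'$ with $\delta(x')\ge2\delta(x)$ by a curve of length at most $M\delta(x)$ on which $\delta\ge\delta(x)/M$. If not, there are copies with $\delta_k(0)=1$ in which this fails at $0$ for $M=k$. Pass to a weak tangent $F$. By $(*)$, a polygonal path in $F^c$ joins $0$ to a point where $\delta_F\ge3$. This path has the required properties in $G_k$ for large $k$, a contradiction.

Concatenate these curves from $x$ to $x'$, from $x'$ to $x''$, and so on. On the piece that starts at a point $y$, the arc length from $x$ is at most $2M\delta(y)$, while $\delta\ge\delta(y)/M$. So we may take $c=1/(2M^2)$.
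\end{proof}

\section{The uniform dichotomy for the complement}\label{s.dich}

We first express the dichotomy in terms of weak tangents. In the next lemma, $\Gamma$ is a monotone, translation invariant function on compact sets that is homogeneous of degree $h>0$, and $0\le\sigma<n$. We say that a sequence of copies is \emph{$\Gamma$-small} if $E_k\cap B(0,1)\ne\emptyset$ and $\Gamma(E_k\cap\overline B(0,2))\to0$.

\begin{lem}\label{l.dich}
\textup{(A)} Suppose that $E$ satisfies $D(\Gamma,h,\sigma)$. If $F$ is a weak tangent along copies with $\Gamma(E_k\cap\overline B)\to0$ for every ball $B$, then $\dima(F)<\sigma$. In particular, there is no such $F$ when $\sigma=0$.

\textup{(B)} Suppose that
\begin{equation}\label{e.finite}
\int_{B(0,3/2)}\delta_F^{\sigma-n}\,dx<\infty
\end{equation}
for every weak tangent $F$ along a $\Gamma$-small sequence, where the integrand is $+\infty$ on $F$. Then $E$ satisfies $D(\Gamma,h,\sigma)$.
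\end{lem}

\begin{proof}
(A) Let $m$ be the largest integer less than $\eps^{-\sigma}$. Choose $\eps'\in(\eps,1)$ with $m<(\eps')^{-\sigma}$. For each ball $B$ of radius $r$ and all large $k$, the set $E_k\cap B$ is covered by $m$ balls of radius $\eps r$. Hence $F\cap B$ is covered by $m$ balls of radius $\eps'r$. As $F\neq\emptyset$, we have $m\ge1$, and iteration gives $\dima(F)\le\log m/\log(1/\eps')<\sigma$.

(B) An $\eps$-separated subset of $F\cap\overline B(0,1)$ with $P$ points satisfies
\[
P\eps^\sigma\le C\int_{B(0,3/2)\cap\{\delta_F<\eps\}}\delta_F^{\sigma-n}\,dx .
\]
By \eqref{e.finite} we have $|F\cap B(0,3/2)|=0$, so the right-hand side tends to $0$ with $\eps$. Hence $\Ha^\sigma(F\cap\overline B(0,1))=0$. If $\sigma=0$, this shows that there are no $\Gamma$-small sequences, and the dichotomy holds.

Let $\sigma>0$. Arguing by contradiction with Lemma~\ref{l.cover}(B), we find $\rho,\eta_0\in(0,1/10)$ such that $E$ is $(\sigma,\rho)$-reducible in every ball $B$ of radius $r$ with $\Gamma(E\cap2\overline B)<\eta_0r^h$.

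Suppose now that $\Gamma(E\cap2\overline B)<\eta_0(\eps r)^h$. Every ball $B'$ that meets $B$ and has radius in $[\eps r,r/10]$ satisfies $2\overline{B'}\subset2\overline B$. So $E$ is reducible in $B$ and in each such $B'$. By Lemma~\ref{l.cover}(A), $E\cap B$ is covered by at most $(\rho\eps)^{-\lambda}$ balls of radius $\eps r$, where $\lambda<\sigma$. This is less than $\eps^{-\sigma}$ for small $\eps$. Take $\eta=\eta_0\eps^h$.
\end{proof}

From now on $\Omega=G$.

\begin{lem}\label{l.capnull}
Let $p-n<\beta\le0$. Along the defining sequence of any $(p,\beta)$-null tangent, we have $\capa_{p,\beta}(E_k\cap\overline B)\to0$ for every ball $B$.
\end{lem}

\begin{proof}
We use Lemma~\ref{l.neg}. If $\beta=0$, test the capacity with $\varphi(1-u_k)$, where $\varphi$ is a cut-off function equal to $1$ on $\overline B$.

Let $\beta<0$ and $K=E_k\cap\overline B$. For large $k$, we have $(u_k)_Q\ge1/2$ for all unit dyadic cubes $Q$ that meet $\overline B$. Choose $j$ so that $u_k=0$ on all dyadic cubes of side length $2^{-j}$ that meet $K$. For the cubes that meet $K$ and satisfy $2^{-j}\le\ell(Q)<1$, put $g_Q=2|(u_k)_Q-(u_k)_{\widehat Q}|$, where $\widehat Q$ is the parent of $Q$. By telescoping, this family is admissible in \eqref{e.cap}. On $\widehat Q$ we have $\delta_k\le C\ell(Q)$. The Poincar\'e inequality and a geometric series therefore give
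\[
\sum_Qg_Q^p\ell(Q)^t\le C\sum_Q\ell(Q)^\beta\int_{\widehat Q}|\nabla u_k|^p\,dx\le C\nu_k(B')\to0 ,
\]
where $B'$ is a fixed larger ball.
\end{proof}

We fix $\psi\in C_0^\infty(B(0,2))$ with $0\le\psi\le1$ and $\psi=1$ on $B(0,3/2)$.

\begin{proof}[Proof of Theorem~\ref{t.dich}\textup{(A)}]
Here $p<n$ and $0<t\le s<n$. Assume the dichotomy. By Lemmas~\ref{l.neg}, \ref{l.capnull} and~\ref{l.dich}(A), every null tangent has the form $F^c$ with $\dima(F)<s$. Such an $F$ is porous and $\Ha^s$-null, so Theorem~\ref{t.main}(b) holds.

Conversely, assume that $G$ admits the inequality, and let $F$ be a weak tangent along a $\capa_{p,\beta}$-small sequence. We will find Lipschitz functions $f_k$ with compact support in $G_k$ such that
\begin{equation}\label{e.goal}
f_k\to1\text{ in measure on }B(0,3/2)\qquad\text{and}\qquad\sup_k\int|f_k|^q\,d\mu_k<\infty .
\end{equation}
Fatou's lemma then gives \eqref{e.finite} with $\sigma=s$, and Lemma~\ref{l.dich}(B) completes the proof. Write $K_k=E_k\cap\overline B(0,2)$.

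Let first $\beta=0$. Take $\varphi_k\in C_0^\infty(\R^n)$ with $0\le\varphi_k\le1$, $\varphi_k=1$ near $K_k$ and $\|\nabla\varphi_k\|_p\to0$. Then $\varphi_k\to0$ in $L^{p^*}$. By \eqref{e.hs}, the functions $f_k=\psi(1-\varphi_k)$ satisfy \eqref{e.goal}.

Let then $\beta<0$. We drop the index $k$; all constants below are independent of it. Choose a family $(g_Q)$ that is admissible for $K$ in \eqref{e.cap}, is supported on cubes that meet $K$, and has $\eta=\sum g_Q^p\ell(Q)^t\to0$. We may assume that
\begin{equation}\label{e.carleson}
\sum_{R\subset Q}g_R^p\ell(R)^t\le\ell(Q)^t\qquad\text{for all cubes $Q$ of the grid}.
\end{equation}
Indeed, in each maximal cube $Q$ that violates \eqref{e.carleson}, set $g_Q=1$ and $g_R=0$ for $R\subsetneq Q$. This preserves admissibility and decreases $\eta$. In particular, $g_Q\le1$.

Take functions $\varphi_Q$ with $\chi_{\frac32Q}\le\varphi_Q\le\chi_{2Q}$ and $|\nabla\varphi_Q|\le C/\ell(Q)$. For an integer $N\ge\max\{2,2(n-s)/(aq)\}$, put
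\[
\phi=\sum_Qg_Q\varphi_Q,\qquad w=\psi\,(1-\phi)_+,\qquad f=w^N .
\]
Since $\phi\ge1$ near $K$, the function $f$ has compact support in $G$. The cubes of a given side length $\ell$ contribute to $\phi$ a term with $L^p$-norm at most $C(\eta\ell^{n-t})^{1/p}$ and $L^\infty$-norm at most $C(\eta\ell^{-t})^{1/p}$. Using the first bound for $\ell\le1$ and the second for $\ell>1$, we see that $\phi\to0$ in measure. This is the first half of \eqref{e.goal}.

For the second half it suffices to bound
\[
H=\sup_{x\in E,\ r>0}\ r^{-s}\int_{B(x,r)}f^q\,d\mu .
\]
This number is finite, because $f$ vanishes near $E$. Only radii $r\le3$ matter, because the support of $f$ lies in a ball of radius $3$ centered in $E$.

Put $b=\frac pq(1-\frac1N)$ and $\kappa=pa/2$. By \eqref{e.a} and the choice of $N$, we have $\beta-\kappa-(s-n)b\ge0$. Since $w^{(N-1)p}=(f^q)^b$, H\"older's inequality gives
\begin{equation}\label{e.holder}
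\int_{B'}w^{(N-1)p}\delta^{\beta-\kappa}\,dx\le CH^b\rho^{\,n+\beta-\kappa}
\end{equation}
for all balls $B'$ of radius $\rho$ centered in $E$.

Let $B=B(x,r)$ with $x\in E$ and $r\le3$. Since $g_Q\le1$, the function $\psi$ and the cubes with $\ell(Q)>r$ contribute at most $C/r$ to $|\nabla w|$. If $g_Q>0$, then $\delta\le C\ell(Q)$ on $2Q$. Hence H\"older's inequality for sums gives, almost everywhere in $2B\cap G$,
\[
|\nabla w|^p\le Cr^{-p}\Bigl(\frac r\delta\Bigr)^\kappa+C\sum_{\ell(Q)\le r}g_Q^p\,\ell(Q)^{-p}\Bigl(\frac{\ell(Q)}\delta\Bigr)^\kappa\chi_{2Q}.
\]
Multiply this by $N^pw^{(N-1)p}\delta^\beta$ and integrate over $2B$. By \eqref{e.holder} and \eqref{e.carleson},
\[
\nu_f(2B)\le CH^b\Bigl(r^t+\sum_{\ell(Q)\le r,\ 2Q\cap2B\ne\emptyset}g_Q^p\ell(Q)^t\Bigr)\le CH^br^t .
\]
Lemma~\ref{l.local}, with $amq\ge n-s$, now gives $r^{-s}\int_Bf^q\,d\mu\le CH^{1-1/N}+C$. Therefore $H\le CH^{1-1/N}+C$. As $H$ is finite, $H\le C$, and \eqref{e.goal} follows.
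\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.dich}\textup{(B)}]
Here $0\le t<n-1$. Assume the dichotomy. A lower density bound for $\Ha^{t'}_\infty$ implies one for every smaller exponent, so we may suppose that $t<t'<n-1$. Put $\beta'=t'+1-n<0$.

By Frostman's lemma \cite[Theorem~8.8]{Mat}, a compact set $K$ carries a measure of mass at least $c\,\Ha^{t'}_\infty(K)$ that gives each cube $Q$ mass at most $\ell(Q)^{t'}$. Integrating the constraint in \eqref{e.cap} against this measure gives $\Ha^{t'}_\infty(K)\le C\capa_{1,\beta'}(K)$.

By Lemmas~\ref{l.neg}, \ref{l.capnull} and~\ref{l.dich}(A), every $(1,\beta')$-null tangent therefore has the form $F^c$ with $\dima(F)<t$. There are none if $t=0$. Using Lemma~\ref{l.unif}(B) if $t>0$, we conclude that $\dim_{1,\beta'}(G,G)<t$. Theorem~\ref{t.hardy} gives the $(1,t+1-n)$-Hardy inequality, and \eqref{e.power} gives the $(p,\beta)$-Hardy inequality.

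For the converse we adapt the argument of Koskela and Zhong \cite{KZ}. By \eqref{e.power}, which does not change $t$, we may assume that $\beta\ge0$. Take $\kappa\le1$ as in \eqref{e.omega}, and put $t'=t+\kappa<n$.

Let $F$ be a weak tangent along an $\Ha^{t'}_\infty$-small sequence. Cover $E_k\cap\overline B(0,2)$ by finitely many balls $B_i$ that meet $E_k$, with radii satisfying $\sum_ir_i^{t'}\to0$ as $k\to\infty$. Put
\[
f_k=\psi\,\min_i\min\{1,\dist(\cdot,B_i)/r_i\}.
\]
Then $f_k$ has compact support in $G_k$. Also $f_k\to1$ in measure on $B(0,3/2)$, since $\sum_i r_i^n\to0$. On $2B_i$ we have $\delta_k\le3r_i$, so \eqref{e.omega} gives
\[
\int_{G_k}f_k^p\,\delta_k^{t-n}\min\{1,\delta_k/\tau\}^\kappa\,dx\le C+C\tau^{-\kappa}\sum_ir_i^{t'},
\]
with $C$ independent of $k$ and $\tau$. Let $k\to\infty$ and use Fatou's lemma. The integrand tends to $+\infty$ almost everywhere on $F\cap B(0,3/2)$, because $t+\kappa<n$, so this set has measure zero. Letting $\tau\to0$ then gives \eqref{e.finite} with $\sigma=t$. By Lemma~\ref{l.dich}(B), $E$ satisfies $D(\Ha^{t'}_\infty,t',t)$.
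\end{proof}

\begin{thebibliography}{99}

\bibitem{An} A. Ancona, On strong barriers and an inequality of Hardy for domains in $\R^n$, \emph{J. London Math. Soc.} 34 (1986), 274--290.

\bibitem{Av} F. G. Avkhadiev, Hardy type inequalities in higher dimensions with explicit estimate of constants, \emph{Lobachevskii J. Math.} 21 (2006), 3--31.

\bibitem{BK} S. Buckley and P. Koskela, Sobolev--Poincar\'e implies John, \emph{Math. Res. Lett.} 2 (1995), 577--593.

\bibitem{CXYYZ} Y. Chen, J. Xiao, D. Yang, W. Yuan and Y. Zhang, Capacitary trapping and Brownian escape: a sharp Hardy principle for absorbing media, arXiv:2608.26663.

\bibitem{DILTV} B. Dyda, L. Ihnatsyeva, J. Lehrb\"ack, H. Tuominen and A. V. V\"ah\"akangas, Muckenhoupt $A_p$-properties of distance functions and applications to Hardy--Sobolev-type inequalities, \emph{Potential Anal.} 50 (2019), 83--105.

\bibitem{Fu} H. Furstenberg, Ergodic fractal measures and dimension conservation, \emph{Ergodic Theory Dynam. Systems} 28 (2008), 405--422.

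\bibitem{Hara} T. Hara, Capacitary Hardy inequalities, Dirichlet boundary conditions, and the limit as $p\downarrow1$, arXiv:2611.20397.

\bibitem{HW} L. I. Hedberg and T. H. Wolff, Thin sets in nonlinear potential theory, \emph{Ann. Inst. Fourier} 33 (1983), 161--187.

\bibitem{ILV} L. Ihnatsyeva, J. Lehrb\"ack and A. V. V\"ah\"akangas, Hardy--Sobolev inequalities and weighted capacities in metric spaces, arXiv:2106.05595.

\bibitem{JKK} R. Jiang, A. Kauranen and P. Koskela, Solvability of the divergence equation implies John via Poincar\'e inequality, arXiv:1307.1340.

\bibitem{KZ} P. Koskela and X. Zhong, Hardy's inequality and the boundary size, \emph{Proc. Amer. Math. Soc.} 131 (2003), 1151--1158.

\bibitem{L08} J. Lehrb\"ack, Weighted Hardy inequalities and the size of the boundary, \emph{Manuscripta Math.} 127 (2008), 249--273.

\bibitem{L08b} J. Lehrb\"ack, Self-improving properties of weighted Hardy inequalities, \emph{Adv. Calc. Var.} 1 (2008), 193--203.

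\bibitem{L17} J. Lehrb\"ack, Hardy inequalities and Assouad dimensions, \emph{J. Anal. Math.} 131 (2017), 367--398.

\bibitem{LV} J. Lehrb\"ack and A. V. V\"ah\"akangas, In between the inequalities of Sobolev and Hardy, \emph{J. Funct. Anal.} 271 (2016), 330--364. Numbering as in arXiv:1502.01190.

\bibitem{Le} J. L. Lewis, Uniformly fat sets, \emph{Trans. Amer. Math. Soc.} 308 (1988), 177--196.

\bibitem{LO} F. L\'opez-Garc\'ia and I. Ojea, Some inequalities on weighted Sobolev spaces, distance weights and the Assouad dimension, arXiv:2210.12322.

\bibitem{Lu} J. Luukkainen, Assouad dimension: antifractal metrization, porous sets, and homogeneous measures, \emph{J. Korean Math. Soc.} 35 (1998), 23--76.

\bibitem{MT} J. M. Mackay and J. T. Tyson, \emph{Conformal dimension: theory and application}, Amer. Math. Soc., 2010.

\bibitem{MS} D. Maldonado and J. Soria, Sobolev inequalities with two-power distance weights beyond porosity, preprint; see also arXiv:2607.03769.

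\bibitem{Mat} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge Univ. Press, 1995.

\bibitem{Ma} V. G. Maz'ya, \emph{Sobolev spaces}, Springer, 1985.

\bibitem{PU} M. Pasquariello and I. Uriarte-Tuero, Medians, oscillations, and distance functions, arXiv:2507.21020.

\bibitem{St} E. M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton Univ. Press, 1970.

\bibitem{Wa} A. Wannebo, Hardy inequalities, \emph{Proc. Amer. Math. Soc.} 109 (1990), 85--95.

\end{thebibliography}

\end{document}
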